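\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[letterpaper, portrait, margin=0.9in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\LL}{\mathsf{LL}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\lr}{\leftrightarrow}

\title[A short proof of the dimension jump at $p_u$]{A short proof of the dimension jump for percolation in $\infty+d$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider percolation on the product of a regular tree with an infinite amenable Cayley graph, or on the lamplighter graph over a regular tree. Hutchcroft and Pan (2024) proved that the Hausdorff dimension of the limit set of an infinite cluster grows continuously from $0$ to at most $1/2$ on $(p_c,p_u]$ and then jumps to $1$. We give a short proof that treats both graphs at once and uses only classical tools. The bound $1/2$ comes from a single counting inequality for two independent clusters. Non-uniqueness at $p_u$ and the equality $p_{2\to2}=p_u$ are obtained along the way.
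\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be an infinite Cayley graph with root $o$. In \textbf{Bernoulli bond percolation}, whose law we denote by $\PP_p$, the edges of $G$ are open independently with probability $p$. The \textbf{cluster} $K_x$ is the set of vertices joined to $x$ by an open path, and $\tau_p(x,y)=\PP_p(x\lr y)$ is the probability that $y\in K_x$. The \textbf{critical parameter} and the \textbf{uniqueness threshold} are
\begin{align*}
p_c&=\inf\{p:\text{some cluster is infinite $\PP_p$-a.s.}\},\\
p_u&=\inf\{p:\text{exactly one cluster is infinite $\PP_p$-a.s.}\}.
\end{align*}

We are concerned with graphs built over the $k$-regular tree $T$, where $k\geq3$, and write $b=k-1$ throughout. Grimmett and Newman \cite{GN} showed that $T\times\mathbb Z$ has $p_c<p_u$ when $k$ is large, and Hutchcroft \cite{H20} proved this inequality for a class that contains all the graphs below. (A proof for all nonamenable quasi-transitive graphs has recently been announced \cite{OAI}.) Schonmann \cite{Sch} showed that $T\times \mathbb Z$ has non-uniqueness at $p_u$ itself. This was extended to nonamenable products by Peres \cite{Peres} and to lamplighters by Hutchcroft and Pan \cite{HPrel}; see also \cite{Yam} for further results on $T\times\mathbb Z$ at $p_u$.

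\medskip

\textbf{The dimension jump.} When branching random walk or the contact process on $T$ survives globally but not locally, its limit set has at most half the dimension of the boundary $\partial T$ \cite{HL,LSel}. Hutchcroft and Pan \cite{HP} found the same phenomenon in percolation. We give $\partial T$ the metric in which two rays from the root that share exactly $n$ edges are at distance $b^{-n}$, so that its Hausdorff dimension is $\dim\partial T=1$.

\begin{theorem}[Dimension jump \cite{HP}]\label{thm:jump}
Let $G$ be either $T\times H$, with $H$ an infinite amenable Cayley graph, or the lamplighter graph $\LL(T)$. Write $\pi:G\to T$ for the projection and $\Lambda\subseteq\partial T$ for the limit set of $\pi(K_o)$. For each $p>p_c$ there is a constant $\delta_H(p)$ such that $\dim\Lambda=\delta_H(p)$ holds $\PP_p$-a.s.\ on $\{|K_o|=\infty\}$. The function $\delta_H$ is continuous and strictly increasing on $(p_c,p_u]$, and
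\[
\lim_{p\downarrow p_c}\delta_H(p)=0,\qquad \delta_H(p_u)\leq\tfrac12,\qquad \delta_H(p)=1\quad\text{for all }p>p_u.
\]
\end{theorem}

As in \cite{HP}, we take the inequality $p_c<p_u$ as known. Its only role is to ensure that the interval in the theorem is not empty.

\medskip

\textbf{The $L^2$ boundedness threshold.} Fix an end of $T$. Each vertex of $T$ then has one parent, its neighbour in the direction of this end, and $b$ children. The \textbf{height} $h$ vanishes at the root $\pi(o)$ and increases by one from child to parent. Define
\begin{align*}
p_{2\to2}&=\sup\{p:\text{the matrix $\tau_p$ is a bounded operator on $L^2(V)$}\},\\
p_t&=\sup\{p:\chi_{p,1/2}<\infty\},\qquad\text{where}\quad \chi_{p,1/2}=\textstyle\sum_{x}\tau_p(o,x)\,b^{h(\pi(x))/2},\\
p_h&=\inf\{p:\text{$h\circ\pi$ is unbounded above on some cluster $\PP_p$-a.s.}\}.
\end{align*}
The remaining main results of \cite{HP} will take only a few more lines.

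\begin{theorem}[\cite{HP}]\label{thm:thresholds}
The graphs of Theorem~\ref{thm:jump} satisfy $p_{2\to2}=p_t=p_h=p_u$.
\end{theorem}

\textbf{About the proof.} The original proof of Theorem~\ref{thm:jump} starts from three earlier results: a relative Burton--Keane theorem, proven in \cite{HPrel} through locally unimodular random graphs; relative sharpness, proven there through the OSSS inequality; and non-uniqueness at $p_u$ \cite{HPrel,Peres}. It reaches the bound $1/2$ separately for the two graphs, using Kesten's theorem and three embedded branching processes for the product. Continuity is then deduced from a Hammersley--Welsh decomposition and the theory of nonunimodular percolation \cite{H20}. We replace all of this by three observations.
\begin{enumerate}
\item The facts we need about the intersection of a cluster with a fiber of $\pi$ have short direct proofs, using a ghost field supported on that fiber (Section~\ref{sec:fiber}). These adapt the arguments of Burton and Keane \cite{BK} and Vanneuville \cite{Van}.
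\item Fibers are cutsets, so the expected size of this intersection is submultiplicative without any restriction to slabs (Section~\ref{sec:exp}). There is then no need to reassemble the graph from slabs.
\item The probability that two independent clusters meet satisfies a recursive inequality. Summing it over a fiber gives the bound $1/2$ for both graphs (Section~\ref{sec:back}). This is the main new step.
\end{enumerate}
From \cite{HP} we keep the plan of expressing the dimension through a supermultiplicative sequence and comparing probabilities with expectations. Other debts are noted where they occur.

\subsection{Symmetries and standard tools}

A vertex of $T\times H$ is a pair $(v,a)$, and an edge changes one coordinate to a neighbour. A vertex of $\LL(T)$ is a pair $(v,a)$ with $a:T\to\mathbb Z_2$ finitely supported, and an edge either moves $v$ to a neighbour or changes the value $a(v)$. In both cases $\pi(v,a)=v$, and $o$ has trivial second coordinate. For $v\in T$ we write $|v|$ for its distance from the root, $[v]=\pi^{-1}(v)$ for its \textbf{fiber}, and $G_v$ for the subgraph induced by the fibers of $v$ and its descendants. For $x\in V$ we abbreviate $[x]=[\pi(x)]$ and $G_x=G_{\pi(x)}$. The following properties are immediate.
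\begin{itemize}
\item[(S1)] The second coordinates form an infinite amenable group $N$. By left multiplication it acts on $G$ by automorphisms, and simply transitively on each fiber.
\item[(S2)] Every automorphism of $T$ lifts to an automorphism of $G$ that preserves the copy $T_0$ of $T$ formed by the vertices with trivial second coordinate.
\item[(S3)] The component of $o$ in the graph $G_o$ contains infinitely many vertices of $[o]$.
\end{itemize}
Moreover, $G$ is a Cayley graph of a group $\Gamma$ that permutes the fibers by automorphisms of $T$: the direct or semidirect product of $N$ with the $k$-fold free product of $\mathbb Z_2$.

Besides the Harris and BK inequalities \cite[Chapter 2]{Grimmett}, we use three standard results, all of which are also used in \cite{HP}.
\begin{itemize}
\item[(T1)] \emph{Indistinguishability} \cite{LS}. Given a measurable $\Gamma$-invariant property of subsets of $V$, either a.s.\ every infinite cluster has it or a.s.\ none does.
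\item[(T2)] \emph{The Hawkes--Lyons theorem} \cite{Hawkes,Lyons}. Consider a Galton--Watson tree with bounded offspring of mean $\mu>1$, and put rays that share exactly $j$ edges at distance $a^{-j}$, where $a>1$. Its boundary has dimension $\log\mu/\log a$ a.s.\ on survival.
\item[(T3)] If $A$ is an increasing event depending on finitely many edges and $\gamma\geq1$, then $\PP_{q^\gamma}(A)\leq\PP_q(A)^\gamma$ \cite[Theorem 2.38]{Grimmett}. This passes to increasing unions of such events.
\end{itemize}

\section{Proof}

From now on $G$ is as in Theorem~\ref{thm:jump}, and all percolation parameters are positive.

\subsection{A ghost field on one fiber}\label{sec:fiber}

A \textbf{ghost field} of density $\varepsilon$ is a random set $\cG\subseteq[o]$, independent of the percolation, that contains the vertices of $[o]$ independently with probability $\varepsilon$. We use it to give new proofs of two special cases of the results of \cite{HPrel}. The first proof follows \cite{NS,BK}, with ghosts taking the place of the boundary of a box. The idea of counting trifurcations against volume rather than boundary goes back to \cite{GKN}.

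\begin{lemma}\label{lem:unique}
There is $\PP_p$-a.s.\ a unique infinite cluster if and only if $\PP_p(|K_o\cap[o]|=\infty)>0$. In this case the infinite cluster a.s.\ meets every fiber in an infinite set.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:unique}]
We may assume $p<1$. Since $N$ has infinite orbits, it acts ergodically on percolation. Thus, if an event has positive probability, then a.s.\ infinitely many of its $N$-translates occur. Applied to the events $\{|K_x|=\infty\}$, this shows that a unique infinite cluster meets every fiber in an infinite set.

For the converse, call a set \textbf{thick} if it has infinite intersection with $[o]$, and suppose that $K_o$ is thick with positive probability. The number of thick clusters is a.s.\ a nonzero constant. If it is finite then it is $1$, since otherwise opening a large ball would decrease it with positive probability.

Suppose that it is infinite. Some ball $B$ then meets three thick clusters with positive probability. Hence there are fixed vertices $x_1,x_2,x_3\notin B$, adjacent to $B$, that with positive probability lie in distinct thick clusters of $G\setminus B$. Choose a subtree of $G$ whose leaves are $x_1,x_2,x_3$ and whose other vertices lie in $B$, and let $z$ be its vertex of degree three. By opening this tree and closing all other edges touching $B$, we see that with some probability $\eta>0$, deleting $z$ from its cluster leaves three thick components.

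Take a ghost field of density $\varepsilon<\eta/4$. Each of these components a.s.\ contains a ghost, so there is a finite set $S\subseteq N$ such that, with probability at least $\eta/2$, deleting $z$ from its cluster leaves three components that meet $\cG\cap So$. By amenability there is a finite nonempty $F\subseteq N$ with $|FS|\leq2|F|$. Take a minimal open subgraph that connects every two vertices of $\cG\cap FSo$ lying in the same cluster. It is a finite forest whose leaves belong to $\cG\cap FSo$, and for each $g\in F$ the vertex $gz$ has degree at least three in it with probability at least $\eta/2$. A finite forest has at least as many leaves as vertices of degree three or more, so
\[
\tfrac\eta2|F|\leq\EE|\cG\cap FSo|\leq2\varepsilon|F|,
\]
a contradiction.

By symmetry, for each $v\in T$ there is therefore a.s.\ exactly one cluster $C_v$ with infinite intersection with $[v]$. Let $u,v$ be adjacent, and let $e$ be an edge from some $x\in[u]$ to $[v]$. By the Harris inequality, the event $\{x\in C_u,\ e\text{ is open}\}$ has positive probability. Infinitely many of its $N$-translates occur, so $C_u=C_v$ a.s. Thus exactly one cluster meets every fiber in an infinite set, and by (T1) there is no other infinite cluster.
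\end{proof}

The next proof is Vanneuville's stochastic comparison argument \cite{Van}. To confine the ghosts to a fiber we need only the uniform estimate \eqref{eq:mag}, which plays the part of \cite[Lemma 5.5]{HPrel}.

\begin{lemma}\label{lem:tail}
For each $p<p_u$ there are $c,C>0$ such that $\PP_p(|K_x\cap[v]|\geq j)\leq Ce^{-cj}$ for all $x\in V$, $v\in T$ and $j\geq1$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
By symmetry we may take $[v]=[o]$. Fix $q\in(p,p_u)$, and let $\PP$ be the joint law of $q$-percolation and a ghost field of density $\varepsilon$. For all $x\in V$ and $M\geq1$, translating each term by $g^{-1}$ gives
\[
\sum_{g\in N}\PP(x\lr go,\ |K_x\cap[x]|\leq M)=\sum_{g\in N}\PP(g^{-1}x\lr o,\ |K_o\cap[x]|\leq M)\leq M.
\]
A union bound now yields
\begin{equation}\label{eq:mag}
m:=\sup_{x\in V}\PP(x\lr\cG)\leq\PP_q(|K_o\cap[o]|>M)+\varepsilon M.
\end{equation}
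Since $K_o\cap[o]$ is $\PP_q$-a.s.\ finite by Lemma~\ref{lem:unique}, we can choose $M$ and then $\varepsilon$ so that $q(1-m)\geq p$.

Enumerate the edges, and explore $K_x$ by repeatedly querying the first unqueried edge that touches the set $A$ of vertices already found to be joined to $x$. Consider a finite history of this exploration, and let $e=\{y,z\}$, with $y\in A$, be the next edge. For $W\subseteq V$, let $D(W)$ be the decreasing event that no open path of unqueried edges, possibly of length zero, joins $W$ to $\cG$. Given the history, the event $\{x\nleftrightarrow\cG\}$ coincides with $D(A)$. When $e$ is open it also coincides with $D(A\cup\{z\})=D(A)\cap D(\{z\})$, which does not depend on $e$. By the Harris inequality,
\[
\PP(e\text{ is open}\mid\text{history},\ x\nleftrightarrow\cG)=q\,\frac{\PP\bigl(D(A)\cap D(\{z\})\bigr)}{\PP(D(A))}\geq q\,\PP(D(\{z\}))\geq q(1-m)\geq p.
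\]
We can sample the exploration under $\PP(\,\cdot\mid x\nleftrightarrow\cG)$ from independent uniform variables $U_e\in[0,1]$, by declaring a queried edge $e$ open when $U_e$ is at most this conditional probability. The cluster so obtained contains the cluster of $x$ in $\{e:U_e\leq p\}$. Hence
\[
\PP_p(|K_x\cap[o]|\geq j)\leq\PP(|K_x\cap[o]|\geq j\mid x\nleftrightarrow\cG)\leq\frac{(1-\varepsilon)^j}{1-m}.\qedhere
\]
\end{proof}

\subsection{The dimension as a decay rate}

Let $x\in V$, let $v$ be a descendant of $\pi(x)$ lying $n\geq1$ generations below it, and let $r\geq0$. An \textbf{$r$-crossing} from $x$ to $[v]$ is an open path in $G_x$ that starts at $x$, ends on first reaching $[v]$, and until then stays fewer than $n+r$ generations below $\pi(x)$. By (S1) and (S2), the probability $P^r_p(n)$ that one exists does not depend on the choice of $x$ and $v$. When $r=0$ we speak simply of a \textbf{crossing} and write $P_p(n)$. Note that an $r$-crossing uses no edge of $G_v$, and that a crossing uses no edge of $G_u$ for \emph{any} $u$ in the generation of $v$.

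For $x\in[o]$ and arbitrary $v\in T$, we write $x\to[v]$ if some open path from $x$ reaches $[v]$ without visiting $[o]$ again.

\begin{lemma}\label{lem:rate}
The limit $\rho_p:=\lim_nP_p(n)^{1/n}$ exists, lies in $[p,1]$, and satisfies
\begin{equation}\label{eq:rate}
\PP_p(x\to[v])\leq\rho_p^{|v|}\qquad\text{for all $x\in[o]$ and $v\in T$.}
\end{equation}
It is nondecreasing and left-continuous in $p$, and $\rho_p<\rho_q$ whenever $p<q$ and $\rho_q<1$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:rate}]
Conditioning on the edges outside $G_v$ and continuing from the endpoint of an $r$-crossing to $[v]$, either by a second $r$-crossing or by $r$ downward edges, gives
\[
P_p^r(n+m)\geq P_p^r(n)P^r_p(m)\qquad\text{and}\qquad P_p(n+r)\geq p^rP_p^r(n).
\]
Also $P^r_p(n)\geq P_p(n)\geq p^n$. By Fekete's lemma $P^r_p(n)^{1/n}$ converges to its supremum, and the last two inequalities show that the limit does not depend on $r$ and is at least $p$. Thus $P^r_p(n)\leq\rho_p^n$ for all $r$ and $n$. In \eqref{eq:rate} we may assume by (S2) that $v$ is a descendant of the root. The event $\{x\to[v]\}$ then implies that there is an $r$-crossing for some $r$, so \eqref{eq:rate} follows on letting $r\to\infty$.

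Each $P_p(n)$ is an increasing limit of polynomials in $p$. Hence $\rho_p=\sup_nP_p(n)^{1/n}$ is lower semicontinuous and, being nondecreasing, left-continuous. Finally, if $p<q$ and $\rho_q<1$, then $q<1$ and $p=q^\gamma$ for some $\gamma>1$. As in \cite{HP}, (T3) gives $\rho_p\leq\rho_q^\gamma<\rho_q$.
\end{proof}

We compute the dimension by the method of \cite{LSel,HL,HP}.

\begin{lemma}\label{lem:dim}
\leavevmode
\begin{enumerate}
\item If $b\rho_p>1$, then $K_o$ is infinite with positive probability, and $\dim\Lambda\geq\log_b(b\rho_p)$ a.s.\ on this event.
\item Suppose that $K_o\cap[o]$ is $\PP_p$-a.s.\ finite. If $b\rho_p<1$ then $K_o$ is a.s.\ finite, and otherwise $\dim\Lambda\leq\log_b(b\rho_p)$ a.s.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:dim}]
(1) Take $n$ with $b^nP_p(n)>1$. Starting from a particle at $o$, let a particle at $x$ have one child in each fiber $n$ generations below it to which it has a crossing, placed at the endpoint of one such crossing. Distinct particles examine disjoint sets of edges, so this defines a Galton--Watson tree with mean offspring $b^nP_p(n)$. With $a=b^n$ in (T2), the projection $\pi$ induces a bi-Lipschitz embedding of its boundary into $\Lambda$. So with positive probability $K_o$ is infinite and $\dim\Lambda\geq\log_b(bP_p(n)^{1/n})$. Automorphisms of $T$ are bi-Lipschitz on $\partial T$, so by (T1) this bound holds a.s.\ when $K_o$ is infinite. Now let $n\to\infty$.

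(2) Let $Z_n$ be the number of $v\in\pi(K_o)$ with $|v|=n$. If $o\lr[v]$, then $x\to[v]$ for some $x\in K_o\cap[o]$. For each finite $A\subseteq[o]$ and $n\geq 1$, \eqref{eq:rate} therefore gives
\[
\EE_p\bigl[Z_n\mathbf 1(K_o\cap[o]\subseteq A)\bigr]\leq|A|\,kb^{n-1}\rho_p^n.
\]
Applying Markov's inequality and Borel--Cantelli, and then letting $A\uparrow[o]$, we obtain $\limsup_nZ_n^{1/n}\leq b\rho_p$ a.s. This bounds the dimension, because $\Lambda$ is covered by $Z_n$ sets of diameter $b^{-n}$. If $b\rho_p<1$, it shows that $\pi(K_o)$ is finite. Then so is $K_o$, since by transitivity every cluster a.s.\ meets every fiber in a finite set.
\end{proof}

\subsection{The same rate from expectations}\label{sec:exp}

Let $E_p(n)=\EE_p|K_x\cap[v]|$, where $d(\pi(x),v)=n$. By (S1) and (S2) this depends only on $p$ and $n$. No restriction is placed on the open paths.

\begin{lemma}\label{lem:exp}
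If $p<p_u$, then $E_p(n)<\infty$ for all $n\geq0$, and
\[
\rho_p=\lim_{n\to\infty}E_p(n)^{1/n}=\inf_{n\geq1}E_p(n)^{1/n}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:exp}]
Finiteness follows from Lemma~\ref{lem:tail}. If $u$ lies on the geodesic from the root to $v$, then every path from $o$ to a vertex $y\in[v]$ visits $[u]$, and the BK inequality gives $\tau_p(o,y)\leq\sum_{x\in[u]}\tau_p(o,x)\tau_p(x,y)$. Summing over $y$ shows that $E_p(n+m)\leq E_p(n)E_p(m)$, so the limit exists and equals the infimum.

Now let $|v|=n\geq1$. Cutting a simple open path from $o$ to $[v]$ at its last visit to $[o]$, we get from the BK inequality and \eqref{eq:rate} that $\PP_p(o\lr[v])\leq E_p(0)\rho_p^n$. Together with Lemma~\ref{lem:tail}, this gives
\[
P_p(n)\leq E_p(n)=\sum_{j\geq1}\PP_p(|K_o\cap[v]|\geq j)\leq n^2E_p(0)\rho_p^n+\sum_{j>n^2}Ce^{-cj}.
\]
The $n$th roots of the two outer expressions tend to $\rho_p$.
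\end{proof}

\subsection{Two independent clusters}\label{sec:back}

Two independent clusters both cross to about $(b\rho_p^2)^n$ of the fibers $n$ generations below their starting fiber. This birthday count is the source of the exponent $1/2$ in \cite{Sch,HP}. The difficulty is that the two clusters may arrive far apart within a fiber. We avoid having to control this displacement by summing over the starting point of the second cluster.

\begin{lemma}\label{lem:half}
If $p<p_u$, then $b^nP_p(n)^2\leq2$ for every $n\geq1$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:half}]
Let $\omega,\omega'$ be independent $p$-percolations. For $x,y$ in a common fiber $[v]$, let $\varphi(x,y)$ be the probability that the $\omega$-cluster of $x$ in $G_v$ meets the $\omega'$-cluster of $y$ in $G_v$. For $g\in N$ write $\varphi(g)=\varphi(o,go)$.

We first show that $\varphi$ is summable. Fix $q\in(p,p_u)$, and obtain $q$-percolation from $\omega$ by opening each closed edge independently with probability $\delta=(q-p)/(1-p)$. Condition on the full $\omega$-cluster $K$ of $o$, and let $y\notin K$. On the edges not touching $K$, the configurations $\omega$ and $\omega'$ have the same conditional law. So the probability that $\omega'$ joins $y$ to $K$ is at most the probability that $\omega$ joins $y$ to a neighbour of $K$, and in the latter case one additional edge joins $y$ to $o$. The case $y\in K$ being trivial, we get $\delta\varphi(o,y)\leq\tau_q(o,y)$ for all $y\in[o]$, and hence
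\begin{equation}\label{eq:summable}
\sum_{g\in N}\varphi(g)\leq E_q(0)/\delta<\infty.
\end{equation}

Now fix $n$, and put $\lambda=b^nP_p(n)^2$ and $\psi=\min\{\varphi,b^{-n}\}$. Let $v$ range over the $b^n$ descendants of the root in generation $n$. When $\omega$ has a crossing from $o$ to $[v]$, let $X_v(\omega)$ be the first endpoint of such a crossing in a fixed enumeration of $V$. The measure $\mu_v(x)=\PP_p(X_v=x)$ on $[v]$ has total mass $P_p(n)$. For $g\in N$, the vertex $gX_v(g^{-1}\omega')$, when defined, is the endpoint of a crossing from $go$ in $\omega'$. Set
\[
W_g=\sum_v\psi\bigl(X_v(\omega),\,gX_v(g^{-1}\omega')\bigr)\in[0,1],
\]
omitting the terms in which either vertex is undefined. By independence,
\[
\EE W_g=\sum_v\sum_{x,y\in[v]}\mu_v(x)\mu_v(y)\,\psi(x,gy)\leq\lambda b^{-n}.
\]
As $g$ runs through $N$, the vertex $gy$ runs once through $[v]$. Since $\sum_{z\in[x]}\psi(x,z)$ does not depend on $x$ by (S1) and (S2), it follows that
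\[
\sum_{g\in N}\EE W_g=\lambda\sum_{g\in N}\psi(o,go).
\]
On the other hand, condition on both configurations outside the disjoint graphs $G_v$. This determines all the endpoints. The events that the two clusters grown from these endpoints meet inside $G_v$ are then independent for different $v$, and each has probability at least the corresponding term of $W_g$. Any one of them makes the clusters of $o$ and $go$ meet in $G_o$, so
\[
\varphi(g)\geq\EE\bigl[1-e^{-W_g}\bigr]\geq\tfrac12\EE W_g.
\]
The last three displays combine to give
\begin{equation}\label{eq:count}
\sum_{g\in N}\min\{\lambda\varphi(g),\lambda b^{-n}\}=\sum_{g\in N}\EE W_g\leq\sum_{g\in N}\min\{2\varphi(g),\lambda b^{-n}\},
\end{equation}
and these sums are finite by \eqref{eq:summable}. By (S3), $\varphi(g)$ is positive for infinitely many $g$, so \eqref{eq:summable} also provides some $g$ with $0<\varphi(g)<b^{-n}$. If $\lambda>2$, then every term on the left of \eqref{eq:count} is at least the corresponding term on the right, with strict inequality for this $g$. This is impossible, so $\lambda\leq2$.
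\end{proof}

Lemma~\ref{lem:half} gives $\rho_p\leq b^{-1/2}$ for $p<p_u$. By the left-continuity and strict monotonicity in Lemma~\ref{lem:rate}, it follows that
\begin{equation}\label{eq:half}
\rho_p<\rho_q\leq b^{-1/2}\qquad\text{whenever }p<q\leq p_u.
\end{equation}

\subsection{Continuity and the endpoint}

We now recover Schonmann's two-point estimate \cite{Sch}, and use it as he did to exclude uniqueness at $p_u$.

\begin{lemma}\label{lem:endpoint}
The set $K_o\cap[o]$ is $\PP_p$-a.s.\ finite for every $p\leq p_u$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:endpoint}]
By (S2), two vertices of $T_0$ at distance $n$ are connected with a probability $t_p(n)$ that depends only on $p$ and $n$. The Harris inequality gives $t_p(n)^j\leq t_p(jn)\leq E_p(jn)$. Taking $j$th roots and using Lemma~\ref{lem:exp}, we find that $t_p(n)\leq\rho_p^n\leq b^{-n/2}$ for $p<p_u$. As an increasing limit of polynomials, $t_p(n)$ is lower semicontinuous in $p$, so $t_{p_u}(n)\leq b^{-n/2}$ as well. A unique infinite cluster at $p_u$ would give $t_{p_u}(n)\geq\PP_{p_u}(|K_o|=\infty)^2>0$ for all $n$, again by the Harris inequality. Thus uniqueness fails for all $p\leq p_u$, and Lemma~\ref{lem:unique} applies.
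\end{proof}

Continuity holds because $\rho_p$ is both a supremum and an infimum of continuous functions, a principle also used in \cite{H20,HP}.

\begin{lemma}\label{lem:cont}
The function $p\mapsto\rho_p$ is continuous on $(0,p_u]$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cont}]
Fix $q<p_u$ and $v\in T$ with $|v|=n$. For a finite set $A\ni o$, let $E_p^A$ be the expected number of vertices of $[v]$ joined to $o$ by an open path within $A$. This is a polynomial in $p$. Cutting a simple path that leaves $A$ at a vertex outside $A$, we get from the BK inequality that
\[
0\leq E_p(n)-E^A_p\leq\sum_{z\notin A}\tau_q(o,z)\,E_q\bigl(d(\pi(z),v)\bigr)\qquad\text{for all }p\leq q.
\]
By Cauchy--Schwarz, the same sum taken over all $z\in V$ is
\[
\sum_{u\in T}E_q(|u|)\,E_q(d(u,v))\leq\sum_{u\in T}E_q(|u|)^2,
\]
which is finite by Lemma~\ref{lem:exp}, since $b\rho_q^2<1$ by \eqref{eq:half}. Thus $E_p^A\to E_p(n)$ uniformly in $p\leq q$ as $A\uparrow V$, and $E_p(n)$ is continuous on $(0,p_u)$. It follows that $\rho_p=\inf_nE_p(n)^{1/n}$ is upper semicontinuous there and, being nondecreasing, right-continuous. Left-continuity was shown in Lemma~\ref{lem:rate}.
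\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jump}]
The criterion of Lemma~\ref{lem:unique} is monotone in $p$. For every $p>p_u$ there is therefore a unique infinite cluster, which meets every fiber, so that $\delta_H(p)=1$.

By Lemmas~\ref{lem:dim} and~\ref{lem:endpoint}, we have $b\rho_p\leq1$ for $p<p_c$ and $b\rho_p\geq1$ for $p_c<p\leq p_u$. Hence $b\rho_{p_c}=1$ by Lemma~\ref{lem:cont}, and $b\rho_p>1$ on $(p_c,p_u]$ by \eqref{eq:half}. On this interval both parts of Lemma~\ref{lem:dim} apply, and show that a.s.\ on $\{|K_o|=\infty\}$ the dimension of $\Lambda$ is
\[
\delta_H(p)=1+\log_b\rho_p.
\]
By Lemma~\ref{lem:cont}, this function is continuous and tends to $0$ as $p\downarrow p_c$. By \eqref{eq:half}, it is strictly increasing and $\delta_H(p_u)\leq1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thresholds}]
Let $p<p_u$. A geodesic of length $n$ from the root of $T$ takes $j$ steps up and then $n-j$ steps down, for some $0\leq j\leq n$. For each $j$ there are at most $b^{n-j}$ such geodesics, and they end at height $2j-n$. Lemma~\ref{lem:exp} and \eqref{eq:half} therefore give
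\[
\chi_{p,1/2}=\sum_{v\in T}E_p(|v|)\,b^{h(v)/2}\leq\sum_{n\geq0}(n+1)\,b^{n/2}E_p(n)<\infty.
\]
The positive function $f(x)=b^{h(\pi(x))/2}$ satisfies $\sum_y\tau_p(x,y)f(y)=\chi_{p,1/2}f(x)$ for every $x$. So the symmetric matrix $\tau_p$ is bounded on $L^2(V)$ by the Schur test (compare \cite[Theorem 2.9]{H19}). Also $f$ is a.s.\ summable on every cluster, so the height is bounded above on each of them. Thus $p_t,p_{2\to2},p_h\geq p_u$.

If $p>p_u$, then $\inf_{x,y}\tau_p(x,y)>0$ by the Harris inequality, and the infinite cluster meets every fiber. This gives the three reverse inequalities.
\end{proof}

\end{document}
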